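\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\bar\partial}
\newcommand{\Nij}{\mathcal{N}_J}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Dual Curves in Moduli Spaces of Pseudoholomorphic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKay showed that a four-dimensional family of pseudoholomorphic curves in a
4-manifold carries curves of its own. We extend his duality and rigidity
theorems to families of every even dimension, where the dual equation is
elliptic but many valued. We then determine when a family of compact curves has
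a single valued dual equation which respects incidence. Complete families of
spheres in a 4-manifold have one. For normal degree $d\ge2$ its H\"older
exponent is exactly $2/d$, unless the 4-manifold is integrable along the
family. In genus $g\ge1$ and normal degree at least $2g+1$ it exists only in
the integrable case. We also prove McKay's conjecture that a proper dual pair
consists of two complex projective planes.
\end{abstract}
\maketitle

\section{Introduction}

Two lines in the complex projective plane meet in a point, and the lines
through that point form a curve in the dual plane. Two conics meet in four
points, and the conics through those points form a curve in the space of
conics. Two cubics meet in nine points. Nine points ought to determine a cubic,
but the cubics through these nine still form a curve. How much of this survives
when the complex structure is replaced by an almost complex structure?

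For lines, the answer is the main theorem of McKay \cite[\S6]{McKay}. A
nondegenerate four-dimensional family of curves in a 4-manifold carries a
\emph{pseudocomplex structure}, a nonlinear version of the Cauchy--Riemann
equations, whose solutions are the dual curves. If the original structure and
its dual are both almost complex, then both are integrable. McKay ends with two
conjectures about this theorem \cite[\S14]{McKay}. The first, stated
informally, is that moduli spaces of any dimension carry curves. The second is
that a compact dual pair, with both structures proper, consists of two copies
of $\CP^2$.

The first conjecture holds locally for curves in 4-manifolds. On any family of
dimension $2k\ge4$, the curves tangent to $k-1$ given curves form a surface,
and these surfaces solve a determined elliptic system. If the system is almost
complex and the 4-manifold is too, then the 4-manifold is integrable. This is
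Theorem~\ref{thm:dual}; McKay's theorem is the case $k=2$.

That system is in general many valued, since an infinitesimal motion of a curve
can fix more than $k-1$ of its points. The classical curves of lines, conics
and cubics do better: there is one through each tangent vector, and it keeps
every point which that vector keeps. We call a system with this property a
\emph{dual structure}. Theorem~\ref{thm:ruled} determines exactly when a family
of compact immersed curves has one, in any genus, whether or not the family is
complete or unobstructed. Its main consequences are these.
\begin{enumerate}
\item A complete family of spheres of normal degree $d\ge1$ in a 4-manifold has
a dual structure. For $d\ge2$ it is H\"older of exponent $2/d$, and no better
unless the 4-manifold is integrable along the family
(Theorem~\ref{thm:rational}).
\item A complete family of genus $g\ge1$ and normal degree $d\ge2g+1$ in a
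4-manifold has a dual structure, of any regularity at all, only in the
integrable case. The bound on $d$ is sharp for every $g$
(Corollary~\ref{cor:four}).
\item In dimension six or more, a dual structure on a sufficiently mobile
family forces integrability, even for spheres (Corollary~\ref{cor:high}).
\end{enumerate}
So for a tame, nonintegrable almost complex structure on $\CP^2$, the lines
have a smooth dual structure, the conics have one of H\"older exponent exactly
$1/2$, and the smooth curves of each higher degree have none. These negative
results concern structures which respect incidence. We claim nothing about
other structures on moduli spaces.

The second conjecture is true, and compactness need not be assumed. The proper
dual pairs are exactly the tame pseudocomplex structures on $\CP^2$, paired
with their spaces of lines (Theorem~\ref{thm:pairs}). The proof also covers the
quaternionic and octonionic analogues.

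\subsection{Other work on this subject}
Pseudocomplex structures are due to Gromov \cite{Gromov}, who called them
elliptic. Sikorav \cite{SikDual} proved the duality theorem for tame projective
planes independently of McKay. Zhang \cite{Zhang} showed that moduli spaces of
$J$-holomorphic subvarieties in sphere classes behave like linear systems, and
studied a nonassociative addition on $J$-holomorphic tori. We know of no
earlier construction of dual equations on families of dimension above four, or
of obstructions to them.

McKay \cite{McKayPlanes} and Kramer and Stolz \cite{KS} determined the
diffeomorphism types of smooth projective planes. They assume the incidence
axioms. Our contribution to the second conjecture is to derive those axioms
from the infinitesimal condition defining a dual pair. McKay
\cite{McKayPlanes} records a suggestion of Gromov in this direction. The
covering arguments we use have close relatives in the work of LeBrun and Mason
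\cite{LM} on Zoll surfaces, of McKay \cite{McKayAn} on hypersurface equations,
and of Martins \cite{Martins} on Zoll families of hypersurfaces. Quinto
\cite{Quinto} found the possible cohomology of the fibers of double fibrations
satisfying the Bolker condition.

\section{Families of curves}

\subsection{The normal operator}
Throughout, $X$ is either an almost complex manifold $(X,J)$ of dimension at
least four, or a 4-manifold with a pseudocomplex structure $E$. All data are
smooth. Recall that $E$ is a bundle of surfaces in the Grassmann bundle of
oriented 2-planes, such that each nonzero tangent vector to a fiber at $e$ is
an invertible map $e\to TX/e$. It is \emph{proper} if its fibers are compact.
The complex lines of an almost complex 4-manifold give an example.

A \emph{curve} is a connected immersed surface $C$ whose tangent planes are
complex lines, or belong to $E$. It is a Riemann surface, and its normal bundle
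$N$ is complex. The linearized equation for normal variations of $C$ is $Ds=0$,
where
\[
D=\db+A .
\]
Here $\db$ is a holomorphic structure on $N$, and
$A:N\to\Lambda^{0,1}\otimes N$ is conjugate linear. For a complex valued
function $\varphi$ and a solution $s$,
\begin{equation}\label{eq:phi}
D(\varphi s)=(\db\varphi)s+(\bar\varphi-\varphi)As .
\end{equation}

In the almost complex case, $(As)(v)$ is a nonzero constant multiple of the
Nijenhuis tensor $\Nij(v,s)$, modulo $TC$ \cite[\S3.1]{MS}.

In the pseudocomplex case we use the structure equations of
\cite[\S3]{McKay}. The manifold $E$ carries a tautological 4-plane field
$\Theta$, and local complex coframings $\theta,\omega,\pi$ with
$\Theta=\ker\theta$ and
\[
d\theta=-\alpha\wedge\theta-\pi\wedge\omega+\tau\wedge\bar\theta,
\qquad \tau=T_2\bar\omega+T_3\bar\pi .
\]
The tangent planes of $C$ form its \emph{prolongation} $\hat C\subset E$, on
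which $\theta=0$ and $\omega,\pi$ have type $(1,0)$. If $\xi$ is the velocity
of a family of prolongations and $s=\theta(\xi)$, then $ds+\iota_\xi d\theta$
vanishes on $\hat C$. The $(0,1)$ part of this equation is
$\db s+\alpha^{0,1}s-\tau\bar s=0$. So $A$ vanishes exactly where $\tau$
vanishes on $T\hat C$.

The form $\tau$ replaces the Nijenhuis tensor. Indeed, if $E$ is proper and
$\tau\equiv0$, then $E$ is almost complex by \cite[\S3.2]{McKay}. Then $A=0$
along all local curves, so $\Nij=0$.

A \emph{family of curves} is a fiber bundle $\mathcal C\to M$ with a map
$\mathcal C\to X$ immersing each fiber as a curve, such that the normal
variation $T_CM\to\Gamma(N)$ is injective for each $C\in M$. We regard $T_CM$
as a real subspace of $\ker D$. A family of compact curves is \emph{complete}
if $T_CM=\ker D$ for all $C$. Suppose that $\dim X=4$ and that $C$ is compact,
of genus $g$ and normal degree $d>2g-2$. Then $D$ is onto,
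\begin{equation}\label{eq:index}
\dim_{\mathbb R}\ker D=2(d+1-g),
\end{equation}
and the curves near $C$ form a complete family \cite{Gromov,HLS,SikDual}.

\subsection{Zeros}
We use the similarity principle \cite[\S2.3]{MS}. A smooth section of a
holomorphic vector bundle on a connected Riemann surface, with
$|\db s|\le c|s|$, either vanishes identically or has the form $z^mu$ near each
point, with $u$ continuous and nowhere zero. In the second case its zeros are
isolated, and its lowest order Taylor term is holomorphic.

Suppose that $N$ is a line bundle. In holomorphic coordinates and
trivializations, $Dt=0$ reads
\begin{equation}\label{eq:local}
t_{\bar z}=-a\bar t .
\end{equation}
A nonzero solution has an effective divisor $\dv t$. If $C$ is compact, this
divisor has degree $\deg N$ and depends continuously on $t$, since
multiplicities are winding numbers. For a real subspace $K\subset\ker D$, write
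$K(-\Delta)$ for the subspace consisting of $0$ and the elements with divisor
at least $\Delta$. Taking the leading coefficient at $x$ gives a real linear
map
\begin{equation}\label{eq:lead}
K(-\Delta)\to\C\quad\text{with kernel }K(-\Delta-x).
\end{equation}

\subsection{Identifying integrable structures}

\begin{lemma}\label{lem:int}
Suppose that $A$ vanishes on an open set $\mathcal U\subset\mathcal C$.
\begin{enumerate}
\item If $X$ is almost complex, then $\Nij$ vanishes at each point of $X$ whose
tangent space is spanned by lines $T_xC$ with $(C,x)\in\mathcal U$.
\item If $X$ is an almost complex 4-manifold and $\dim M>2$, then $\Nij$
vanishes on the image of $\mathcal U$.
\item If $X$ is pseudocomplex and $\dim M>4$, then $\tau$ vanishes at the
points $T_xC\in E$ with $(C,x)\in\mathcal U$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u,u'$ span two distinct lines as in (1), then
$\Nij(u,u')\in\C u\cap\C u'=0$. This proves (1).

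Consider a family of integral surfaces of a fixed field of 2-planes. By
Cartan's formula, its normal variation satisfies a linear ordinary differential
equation along each path in the surface. So if the variation vanishes at a
point, it vanishes nearby.

In (2), suppose that $\Nij\ne0$ at the image of $(C,x)\in\mathcal U$. The image
of $\Nij$ is then a field of 2-planes, to which the curves are tangent near
$(C,x)$. Since nonzero solutions have isolated zeros, $T_CM$ injects into
$N_x$, and $\dim M\le2$. In (3), if $\tau\ne0$, apply the same argument to the
prolongations and the field of 2-planes $\Theta\cap\ker\tau$. The normal bundle
of $\hat C$ has real rank four, so $\dim M\le4$.
\end{proof}

We say that $X$ is \emph{integrable along} $M$ if $\Nij$ vanishes at all points
of the curves of $M$, or, in the pseudocomplex case, if $\tau$ vanishes at all
of their tangent planes. When $\dim X=4$ and $\dim M>4$, the lemma shows that
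this is equivalent to the vanishing of $A$ on every curve of $M$.

\section{Dual curves}

In this section $X$ is a pseudocomplex 4-manifold and $M$ is a family of
dimension $2k\ge4$. The curves need not be compact. Let $Z$ be the set of
marked curves $(C,x_1,\dots,x_{k-1})$ such that
\begin{itemize}
\item evaluation $T_CM\to\bigoplus N_{x_i}$ is onto, and
\item each nonzero element of its kernel $P$ has a simple zero at each $x_i$.
\end{itemize}
The kernel $P$ is a 2-plane. For $k=2$ these conditions say that
$(C,x)\mapsto T_xC\in E$ is a local diffeomorphism, which is McKay's
hypothesis.

Take a point of $Z$. Through each $T_{x_i}C\in E$ take a small surface
$\Lambda_i$ tangent to $\Theta$, with $T\Lambda_i\oplus T\hat C=\Theta$ at that
point. For example, $\Lambda_i$ could be the prolongation of a curve simply
tangent to $C$, or a piece of a fiber of $E\to X$. The \emph{dual} of
$(\Lambda_1,\dots,\Lambda_{k-1})$ is the set of nearby marked curves whose
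tangent plane at the $i$th marked point lies in $\Lambda_i$ for every $i$. In
the examples, these are the members of $M$ tangent to given curves or passing
through given points.

\begin{theorem}\label{thm:dual}
The set $Z$ is open and dense among the marked curves.
\begin{enumerate}
\item The planes $P$ immerse $Z$ into the Grassmann bundle of $M$, as a
determined elliptic system $E^*$ for surfaces in $M$.
\item Locally, the solutions of $E^*$ are exactly the duals of tuples
$(\Lambda_1,\dots,\Lambda_{k-1})$.
\item Suppose that, on an open set $Z_0\subset Z$, the planes $P$ are complex
lines of an almost complex structure on $M$. If $X$ is almost complex, it is
integrable near the marked points of $Z_0$. If $k\ge3$, then $\tau$ vanishes at
the tangent planes at those points, whether or not $X$ is almost complex.
\end{enumerate}
\end{theorem}
\begin{proof}
Openness is clear. For density we need two facts about a subspace
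$K\subset\ker D$.

First, if $\dim K\ge2$, evaluation $K\to N_x$ is onto for $x$ in a dense open
set. It suffices to treat $\dim K=2$. If the claim fails, then on some open set
there is a nonzero $t_x\in K$, smooth in $x$, with $t_x(x)=0$. The map
$x\mapsto[t_x]$ to the real projective space of $K$ has rank at most one. It is
therefore constant on some arc, and $t_x$ vanishes on that arc. This is
impossible.

Second, if $\dim K=4$, then for $x$ in a dense open set no nonzero element has
a multiple zero at $x$. Otherwise, on an open set where evaluation is onto, we
can choose a smooth nonzero $t_x$ with a multiple zero at $x$. Differentiating
$t_x(x)=0$ shows that the derivative of $x\mapsto t_x$ takes values in the
plane $K(-x)$, which contains $t_x$. Again $[t_x]$ has rank at most one, with
the same contradiction.

Now choose the $x_j$ with $j\ne i$ one at a time by the first fact, and then
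$x_i$ by the second. The conditions at $x_i$ thus hold on a dense open set.
Intersect these sets over $i$.

(1) Put $K=T_CM$ and identify $K/P$ with $\bigoplus N_{x_i}$. Moving the marked
points with velocities $\xi_i$ moves $P$ with velocity
\begin{equation}\label{eq:tableau}
P\to K/P,\qquad t\mapsto-\bigl(t_z(x_i)\,\xi_i\bigr)_i .
\end{equation}
This map is injective unless all $\xi_i$ vanish. So $Z$ is immersed with
codimension $2k-2$, which is the number of unknown functions for a surface in
$M$. The tableau \eqref{eq:tableau} contains no map of rank one, so the system
is elliptic.

(2) The dual is cut out of the $(4k-2)$-manifold $Z$ by $4k-4$ equations. A
solution of the linearized equations projects to some $s\in K$. Since
$T\Lambda_i\subset\Theta$, we have $s(x_i)=0$, so $s\in P$. Given $s\in P$, the
splitting $T\Lambda_i\oplus T\hat C=\Theta$ determines the velocity of $x_i$
uniquely. Hence the equations are independent, and the dual is a surface
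immersed in $M$ with tangent planes $P$.

Conversely, let $S\subset Z$ be a solution, and map it to $E$ by $T_{x_i}C$.
The image of a tangent vector $s\in P$ lies in $\Theta$, because $s(x_i)=0$.
Modulo $T\hat C$ it equals $ds(x_i)$, which is nonzero when $s\ne0$. So the
image of $S$ is locally a surface $\Lambda_i$ of the required kind, and $S$ is
open in the dual of these surfaces.

(3) Call the almost complex structure $J_M$. Fix $C$ and $x_2,\dots,x_{k-1}$,
and let $x_1$ vary. The four-dimensional space $K'=K(-x_2-\dots-x_{k-1})$ is
spanned by the resulting planes $P$, so it is $J_M$-invariant. The velocities
$t\mapsto t_z(x_1)\xi$ of these planes are $J_M$-linear isomorphisms
$P\to K'/P=N_{x_1}$. Compose one with the inverse of another. We find that the
complex structure induced by $J_M$ on $N_{x_1}$ commutes with multiplication by
complex numbers, so it is $\pm i$. Hence $J_Mt=\pm it$ near $x_1$ for all
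$t\in K'$, and \eqref{eq:phi} gives $A=0$ near $x_1$. The same holds at each
marked point. Apply Lemma~\ref{lem:int}.
\end{proof}

\section{Microlocal geometry of moduli spaces}

From now on all curves are compact.

\begin{definition}
Let $K\subset\ker D$ be a real subspace. A 2-plane $P\subset K$ is
\emph{admissible} if, for every $x\in C$, evaluation $P\to N_x$ is either zero
or an isomorphism onto a complex line. We call $K$ \emph{ruled} if each of its
nonzero elements lies in an admissible plane. A family $M$ has a \emph{dual
structure} if all of its tangent spaces are ruled. The dual structure is then
the set of admissible planes.
\end{definition}

The members of $M$ through a given point have their tangent vectors in a
subspace $\{s:s(x)=0\}$. Those meeting a given curve have theirs in a subspace
$\{s:s(x)\in L\}$, with $L\subset N_x$ a complex line. A plane is admissible
exactly when it lies in every such subspace that it meets nontrivially. So we
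are asking that the incidence loci behave like complex submanifolds of $M$. For
lines in a tame projective plane we recover the dual structure of McKay and
Sikorav. For cubics we are asking, to first order, that the cubics through
eight points share a ninth.

\begin{theorem}\label{thm:ruled}
Let $K\subset\ker D$ be a real subspace with $\dim K>2$. If $N$ has complex
rank at least two, assume that the values of $K$ span some fiber of $N$. Then
$K$ is ruled if and only if one of the following holds.
\begin{enumerate}
\item $K$ is a complex subspace of $\Gamma(N)$. In this case $A\equiv0$, and
the admissible planes are the complex lines.
\item $N$ is a line bundle, $\dim K=2k$, and there are a nonconstant
holomorphic map $q:C\to\CP^1$ and an effective divisor $B$ such that every
nonzero element of $K$ has a divisor of the form $B+q^*\Delta$, with $\Delta$
effective of degree $k-1$.
\end{enumerate}
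\end{theorem}

The proof occupies the rest of this section.

\subsection{Complex subspaces}
A complex subspace is ruled by its complex lines. Taking $\varphi=i$ in
\eqref{eq:phi} shows that its elements satisfy $As=0$, so they are holomorphic.
They span $N$ off a finite set, and hence $A\equiv0$.

Suppose next that $K$ is ruled, and take $s\ne0$ in $K$. Off the zeros of $s$,
an admissible plane through $s$ has a basis $s,\varphi s$, with $\varphi$
smooth and nowhere real. By \eqref{eq:phi},
\begin{equation}\label{eq:beta}
As=\beta_s s,\qquad \db\varphi=(\varphi-\bar\varphi)\beta_s
\end{equation}
for a $(0,1)$-form $\beta_s$ with $|\beta_s|\le|A|$. If $As\equiv0$, then
$\varphi$ is holomorphic off a finite set, with values in a half plane. It is
therefore constant, and the plane is $\C s$. So case (1) holds whenever $A$
kills $K$.

\begin{lemma}
If $K$ is ruled and $N$ has rank at least two, then $A$ kills $K$.
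\end{lemma}
\begin{proof}
Choose $s,t\in K$ with $s\wedge t\not\equiv0$. We have
$\db(s\wedge t)=-(\beta_s+\beta_t)\,s\wedge t$, so $s\wedge t$ has finitely
many zeros. At any other point, the values of $K$ form a complex subspace of
dimension at least two. By \eqref{eq:beta}, every vector of this subspace is an
eigenvector of the conjugate linear map $A$. Let $v,w$ be independent, with
eigenvalues $\mu,\nu$. The vector $v+w$ gives $\mu=\nu$, and $v+iw$ gives
$\mu=-\nu$. So $A$ vanishes on the subspace. Continuity finishes the proof.
\end{proof}

This proves the theorem in higher rank. We now take $N$ to be a line bundle.

\subsection{Divisors}
For $s\ne0$ in $K$, put $P(s)=K(-\dv s)$.

\begin{lemma}\label{lem:planes}
The space $P(s)$ has dimension at most two, and the admissible planes are the
spaces $P(s)$ of dimension two. If $s,t$ is a basis of one, then $t/s$ extends
to a continuous, nowhere real function on $C$.
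\end{lemma}
\begin{proof}
All nonzero elements of $P(s)$ have the same divisor, since their divisors have
the same degree. Evaluation at a point outside that divisor is therefore
injective. So $\dim P(s)\le2$, and $P(s)$ is admissible if equality holds.

Conversely, let $s,t$ be a basis of an admissible plane. They have the same
zeros, and $t/s$ is nowhere real elsewhere. So $t/s$ has winding number zero
around each zero, and $\dv t=\dv s$. By the similarity principle $t/s$ extends
continuously. If it took a real value $r$, then $t-rs$ would have a larger
divisor.
\end{proof}

In case (2) of the theorem, raising the multiplicity of $\Delta$ at one point
costs at most two real conditions: use \eqref{eq:lead} at a point of the
corresponding fiber of $q$. So each $P(s)$ has codimension at most $2k-2$, and
$K$ is ruled. It remains to show that (2) holds when $K$ is ruled and
$A\not\equiv0$.

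Let $K$ be ruled. Each $K(-\Delta)$ is then ruled, and each map \eqref{eq:lead}
is zero or onto. In particular $\dim K$ is even, say $2k$. Let $B$ be the
\emph{base divisor}, the largest one with $K(-B)=K$. Call $\dv s-B$ the
\emph{moving divisor} of $s$. Call $s$ \emph{general} if its moving divisor is
reduced and disjoint from $B$. Evaluation is onto outside $B$, and each
$K(-B-x)$ is a proper subspace. So by Sard's theorem the general elements form
a dense open set.

\subsection{Moving the zeros}
The next lemma is the main calculation. It shows that an extra zero depends
holomorphically on the chosen zeros. Where $a\ne0$, it can depend on only one
of them.

\begin{lemma}\label{lem:key}
Let $K$ be ruled. Suppose that $s\in K$ has distinct simple zeros
$x_1,\dots,x_{k-1},y_0$ outside $B$, and that $K\to\bigoplus N_{x_i}$ is onto.
Then for $z=(z_1,\dots,z_{k-1})$ near $(x_1,\dots,x_{k-1})$ there are a
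holomorphic function $y(z)$, starting at $y_0$, and smooth complex functions
$c_i(z)$, not all zero, such that
\begin{equation}\label{eq:relation}
t(y(z))=\sum_j c_j(z)\,t(z_j)\qquad\text{for all }t\in K .
\end{equation}
Moreover $\partial y/\partial z_i$ vanishes exactly where $c_i$ does, and
\begin{equation}\label{eq:key}
a(y)\,\overline{\frac{\partial y}{\partial z_i}}\;\overline{c_j}
=\delta_{ij}\,a(z_i)\,c_i .
\end{equation}
\end{lemma}
\begin{proof}
The plane $P_z=K(-\sum z_i)$ is admissible and depends smoothly on $z$. By the
implicit function theorem, its nonzero elements have a common simple zero
$y(z)$ near $y_0$, smooth in $z$. Evaluation at $y(z)$ factors through $K/P_z$.
This gives \eqref{eq:relation} with \emph{real} linear maps $c_j:\C\to\C$. They
are not all zero, since $y\notin B$.

Let $L_i:\C\to\C$ be the real derivative of $y$ in the variable $z_i$.
Differentiate \eqref{eq:relation} in that variable, and then take $t\in P_z$.
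The differential of $t$ at a zero is complex linear, so
\begin{equation}\label{eq:L}
t_z(y)\,L_i(\xi)=c_i\bigl(t_z(z_i)\,\xi\bigr).
\end{equation}
Apply this to a basis $t,\varphi t$ of $P_z$ and compare. We get
\[
\varphi(y)\,c_i(w)=c_i\bigl(\varphi(z_i)\,w\bigr)\qquad(w\in\C).
\]
If $c_i$ had a nonzero conjugate linear part, then
$\varphi(y)=\overline{\varphi(z_i)}$. But $\varphi$ takes all of its values in
one open half plane, by Lemma~\ref{lem:planes}. So $c_i$ is complex linear. By
\eqref{eq:L}, so is $L_i$, and it vanishes exactly when $c_i$ does.

Now apply $\partial/\partial\bar z_i$ to \eqref{eq:relation}, for arbitrary
$t\in K$. By \eqref{eq:local},
\[
-a(y)\,\overline{\frac{\partial y}{\partial z_i}}\sum_j\overline{c_j}\;
\overline{t(z_j)}
=\sum_j\frac{\partial c_j}{\partial\bar z_i}\,t(z_j)
-c_i\,a(z_i)\,\overline{t(z_i)} .
\]
The values $t(z_j)$ are arbitrary complex numbers. Comparing conjugate linear
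parts gives \eqref{eq:key}.
\end{proof}

\subsection{Four-dimensional spaces}

\begin{proposition}\label{prop:pencil}
If $K$ is ruled and $\dim K=4$, then its moving divisors are the fibers of a
holomorphic map $q:C\to\CP^1$.
\end{proposition}
\begin{proof}
Let $e$ be the degree of the moving divisors. For each $x\in C$, the space
$K(-B-x)$ is a single admissible plane. So exactly one moving divisor $\Phi(x)$
contains $x$. The graph of $\Phi:C\to\Sym^eC$ is compact, since the unit sphere
$S^3\subset K$ is. Hence $\Phi$ is continuous.

Let $H\subset\Sym^eC$ be the hypersurface of divisors which are not reduced or
meet $B$. By Lemma~\ref{lem:key}, $\Phi$ is holomorphic on the nonempty open
set $C\setminus\Phi^{-1}H$. Rad\'o's theorem says that a continuous function
which is holomorphic off its zero set is holomorphic. Apply it to local
equations of $H$ composed with $\Phi$. It follows that $\Phi^{-1}H$ is finite,
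and so $\Phi$ is holomorphic everywhere.

Factor $\Phi$ through a map $q:C\to\Gamma$ to the normalization of its image.
The fiber of $\Phi$ through $x$ is the support of $\Phi(x)$. So
$\Phi(x)=q^*(q(x))$ for all but finitely many $x$, and then for all $x$ by
continuity. Taking moving divisors thus gives a continuous surjection
$S^3\to\Gamma$ whose fibers are circles. It lifts to the universal cover of
$\Gamma$. The lift is constant on these circles, so it descends to a section of
the covering. Hence $\Gamma$ is simply connected, and $\Gamma=\CP^1$.
\end{proof}

\subsection{Completing the proof}
Let $K$ be ruled, with $A\not\equiv0$. By the proposition we may assume
$k\ge3$. Choose points $x_1,\dots,x_{k-1}$ one at a time in the open set where
$A\ne0$, so that $K\to\bigoplus N_{x_i}$ is onto. Take a nonzero $s$ vanishing
at them. After a small perturbation of $s$ and the $x_i$, we may assume that
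$s$ is general.

Apply Lemma~\ref{lem:key} to any other moving zero $y_0$ of $s$, and choose $i$
with $c_i\ne0$. Equation \eqref{eq:key} with $j=i$ gives $a(y)\ne0$. With
$j\ne i$ it then gives $c_j=0$. So, for $z$ near $(x_1,\dots,x_{k-1})$, the
function $y$ depends only on $z_i$, and
\begin{equation}\label{eq:tied}
t(y(z_i))=c_i\,t(z_i)\qquad\text{for all }t\in K .
\end{equation}
Put $y_0$ in the same class as $x_i$. This divides the moving zeros of $s$ into
$k-1$ classes. Renumber so that the class of $x_1$ is a largest one, with $e$
elements. The degree $m$ of the moving divisors satisfies
\begin{equation}\label{eq:upper}
m\le(k-1)e .
\end{equation}

The space $K'=K(-x_2-\dots-x_{k-1})$ is ruled and four-dimensional. By
\eqref{eq:tied}, its base divisor $B'$ consists of $B$ and the classes of
$x_2,\dots,x_{k-1}$. So Proposition~\ref{prop:pencil} gives a map
$q:C\to\CP^1$ of degree $e$, with the class of $x_1$ as a fiber. Let
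$\Omega\subset\CP^1$ be the complement of the critical values of $q$ and of
$q(B')$. It is connected and contains $q(x_1)$.

Let $y,y'$ be two branches of $q^{-1}$ over a disk in $\Omega$. By
Lemma~\ref{lem:key} for $K'$, there is a unique complex linear isomorphism
$c:y^*N\to y'^*N$ such that
\begin{equation}\label{eq:fiber}
t\circ y'=c\,(t\circ y)
\end{equation}
for all $t\in K'$. The difference $(y'^*D)\,c-c\,(y^*D)$ has order zero. It
kills the sections $t\circ y$ with $t\in K'$, whose values fill each fiber, so
it vanishes. Thus for every $t\in K$, both sides of \eqref{eq:fiber} solve the
equation $y'^*D=0$. If they agree on an open subset of the disk, they agree on
the disk. By \eqref{eq:tied} they agree near $q(x_1)$, for all pairs of
branches. Hence \eqref{eq:fiber} holds throughout $\Omega$, for all $t\in K$.

So an element of $K$ which vanishes at a point over $\Omega$ vanishes on the
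whole fiber through that point. Some nonzero element vanishes at $k-1$ points
in distinct fibers over $\Omega$. Therefore $m\ge(k-1)e$, and equality holds in
\eqref{eq:upper}. The general elements whose moving zeros all lie over $\Omega$
are dense, and each of their moving divisors is a sum of $k-1$ fibers. By
continuity, every moving divisor is $q^*\Delta$ with $\deg\Delta=k-1$. This
proves Theorem~\ref{thm:ruled}.\qed

\section{Rational curves}

\begin{theorem}\label{thm:rational}
Let $M$ be a complete family of spheres of normal degree $d\ge1$ in a
pseudocomplex 4-manifold. Then $M$ has a dual structure. The map
$s\mapsto P(s)$ is continuous on the nonzero vectors of $TM$, and smooth near
those with only simple zeros. Suppose that $d\ge2$, and restrict this map to
$T_CM\setminus0$.
\begin{enumerate}
\item It is locally H\"older of exponent $2/d$. In particular, it is locally
Lipschitz when $d=2$.
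\item If $A\not\equiv0$ on $C$, there is a vector at which it is neither
differentiable nor H\"older of any larger exponent.
\end{enumerate}
\end{theorem}

Put $K=T_CM$. By \eqref{eq:index}, $\dim K=2d+2$. So $K(-\Delta)$ is an
admissible plane for each effective divisor $\Delta$ of degree $d$, and $K$ is
ruled. If $s_j\to s\ne0$ in $TM$, every nonzero vector in a limit of the planes
$P(s_j)$ has divisor $\dv s$. This gives continuity. Simple zeros move
smoothly, which gives smoothness. Over the reduced divisors, the dual structure
is the elliptic system of Theorem~\ref{thm:dual}. It remains to prove (1) and
(2).

\subsection{The loss of regularity}
Take a coordinate $z$ centered at a point where $a_0=a(0)\ne0$. For $t\in K$
put $t_j=\partial_z^jt(0)/j!$. No nonzero solution vanishes to order $d+1$, so
$t_0,\dots,t_d$ identify $K$ with $\C^{d+1}$ as a real vector space. Let
$\sigma_j(c)$ be the solution with $t_j=c$ and all other coordinates zero. By
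\eqref{eq:local},
\begin{equation}\label{eq:sigma}
\sigma_j(c)=cz^j-\frac{a_0\bar c\,\bar z^{j+1}}{j+1}
+\delta_{jd}\,\ell(c)\,z^{d+1}+O\bigl(|c|\,|z|^{j+2}\bigr)
\end{equation}
for some real linear $\ell:\C\to\C$.

Consider $s=\sigma_d(1)-\sigma_0(\varepsilon)$, which is an affine function of
$\varepsilon$, and write $\varepsilon=r^d$. The zeros of $s$ are
$z_\zeta=r\zeta+O(r^2)$, where $\zeta^d=1$. For small $\varepsilon$, the plane
$P(s)$ is close to $\sigma_d(\C)$. So it contains a unique $s'$ with $s'_d=i$,
which depends on $\varepsilon$ as regularly as $P(s)$ does. Write
\[
s'=\sigma_d(i)-\sigma_0(i\varepsilon)+v,\qquad v=\sum_{j<d}\sigma_j(v_j).
\]
The section $s'-is$ vanishes at each $z_\zeta$. Use \eqref{eq:sigma} and
$z_\zeta^d=\varepsilon+O(r^{d+1})$, and put $\kappa=\ell(i)-i\ell(1)$. We
obtain
\[
v(z_\zeta)=\frac{2ia_0d}{d+1}\,\bar\varepsilon\,\bar r\,\zeta^{d-1}
-\kappa\varepsilon r\zeta+O(r^{d+2}).
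\]
On the other hand, $v(z_\zeta)=\sum_j v_jr^j\zeta^j$ up to an error
$O(|r|\max_j|v_jr^j|)$. Inverting the Vandermonde matrix of the roots of unity
gives
\[
s'_{d-1}=v_{d-1}
=\frac{2ia_0d}{d+1}\,\frac{\bar\varepsilon}{\varepsilon}\,|\varepsilon|^{2/d}
-\delta_{d2}\,\kappa\varepsilon+O\bigl(|\varepsilon|^{3/d}\bigr).
\]
This function is not differentiable at $\varepsilon=0$, and it is not
$O(|\varepsilon|^\gamma)$ for any $\gamma>2/d$. This proves (2).

\subsection{The H\"older estimate}
Fix $s_0\ne0$, and an affine coordinate $z$ on $C$ with $s_0(\infty)\ne0$.
Restrict $s$ to a small ball about $s_0$, so that its zeros $z_l$ stay in a
fixed disk $\mathbb D$. The constants below are uniform on this ball. Let
$s^\sharp=\varphi s$ be the element of $P(s)$ with $\varphi(\infty)=i$. It
suffices to estimate the map $s\mapsto s^\sharp$.

For a bounded $(0,1)$-form $\beta=b\,d\bar z$ on the sphere, the Cauchy
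transform
\[
T\beta(z)=\frac1\pi\int_{\C}\frac{b(\zeta)}{z-\zeta}\,dm(\zeta)
\]
is the continuous solution of $\db u=\beta$ which vanishes at infinity. Here
$m$ is Lebesgue measure. Since $|b|\le c\sup|\beta|\,(1+|\zeta|)^{-2}$, we have
$\sup|T\beta|\le c\sup|\beta|$.

With $\beta_s$ as in \eqref{eq:beta}, the section $e^{T\beta_s}s$ is
holomorphic. Hence
\begin{equation}\label{eq:lower}
|s|\ge c^{-1}(1+|z|)^{-d}\prod_l|z-z_l| .
\end{equation}
In the same way, \eqref{eq:beta} gives $\varphi=ie^{T\gamma}$ for a form
$\gamma$ with $|\gamma|\le2|A|$. So $\varphi$ is uniformly bounded.

Suppose that $d\ge3$. Take a second solution $\tilde s$, with function
$\tilde\varphi$, and put $\varepsilon=\|s-\tilde s\|$. By \eqref{eq:beta}, the
difference $\psi=\varphi-\tilde\varphi$ satisfies
\[
\db\psi=\gamma'\psi+f,\qquad |\gamma'|\le2|A|,\qquad
|f|\le c\,|\beta_s-\beta_{\tilde s}|\le c\min(1,\varepsilon/|s|).
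\]
Since $\psi(\infty)=0$, we have $\psi=e^{T\gamma'}\,T(e^{-T\gamma'}f)$.
Integrate over $\mathbb D$, and use \eqref{eq:lower} together with
$\prod|z-z_l|\ge\min|z-z_l|^d$:
\begin{align*}
\int_{\mathbb D}|\psi|\,dm
&\le c\int_{\C}\frac{\min(1,\varepsilon/|s|)}{(1+|\zeta|)^3}\,dm(\zeta)\\
&\le c\,\varepsilon+c\int_0^\infty\min(1,\varepsilon r^{-d})\,r\,dr
\le c\,\varepsilon^{2/d}.
\end{align*}
The $L^1(\mathbb D)$ norm is a norm on the finite-dimensional space $K$. So
$\|s^\sharp-\tilde s^\sharp\|\le c\,\varepsilon^{2/d}$.

For $d=2$ we bound the derivative instead. Suppose that $s$ has simple zeros
$z_1,z_2$, and put $h=z_2-z_1$. The derivative $t\mapsto t^\sharp$ of
$s\mapsto s^\sharp$ satisfies
\[
t^\sharp(\infty)=it(\infty),\qquad t^\sharp(z_l)=\varphi(z_l)\,t(z_l),
\]
as one sees by differentiating $s(z_l)=s^\sharp(z_l)=0$. No nonzero solution
has three zeros, counted with multiplicity. By compactness, therefore,
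\[
\|u\|\le c\bigl(|u(\infty)|+|u(z_1)|+|u(z_2)-u(z_1)|/|h|\bigr)
\qquad(u\in K).
\]
So the derivative is bounded provided that
$|\varphi(z_1)-\varphi(z_2)|\le c|h|$.

We need only check this for small $h$. For $u=s$ or $s^\sharp$, Taylor's
formula at the two zeros and \eqref{eq:local} give
\[
u_z(z_1)=-\tfrac12u_{zz}(z_1)h+O(h^2),\qquad
u_z(z_2)=\tfrac12u_{zz}(z_1)h+O(h^2).
\]
Also $s_{zz}(z_1)$ is bounded away from zero, since there are no triple zeros.
So both values $\varphi(z_l)=s^\sharp_z(z_l)/s_z(z_l)$ equal
$s^\sharp_{zz}(z_1)/s_{zz}(z_1)+O(h)$, as required.

Finally, the solutions with a double zero are the image of a 4-manifold in the
six-dimensional space $K$. A dense set of line segments avoids them, so the
Lipschitz bound holds on the whole ball by continuity. This proves
Theorem~\ref{thm:rational}.\qed

\section{Rigidity}

\begin{corollary}\label{cor:four}
Let $M$ be a complete family of curves of genus $g$ and normal degree
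$d\ge2g+1$, in an almost complex or pseudocomplex 4-manifold $X$.
\begin{enumerate}
\item If $g=0$ and $d\ge2$, the dual structure is differentiable if and only if
$X$ is integrable along $M$.
\item If $g\ge1$, then $M$ has a dual structure if and only if $X$ is
integrable along $M$.
\end{enumerate}
For every $g\ge1$, statement \textup{(2)} fails when $d=2g$.
\end{corollary}
\begin{proof}
In both cases $\dim M\ge6$, so integrability along $M$ means that $A=0$ on
every curve. If this holds, the tangent spaces are complex, and the dual
structure is a smooth almost complex structure. The converse in (1) is
Theorem~\ref{thm:rational}. For the converse in (2), we must exclude the second
case of Theorem~\ref{thm:ruled}. There $k-1=d-g$ by \eqref{eq:index}, and
$\deg q\ge2$ because $g\ge1$. So $d\ge2(d-g)$, contrary to $d\ge2g+1$.

For the last claim, take a double cover $q:C\to\CP^1$ of genus $g$. Let $D_0$
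be an operator on $\mathcal O(g)$ with nonzero conjugate linear part, and put
$D=q^*D_0$. By \eqref{eq:index} both kernels have dimension $2g+2$. So
$\ker D=q^*\ker D_0$, which is ruled. Give the total space of
$q^*\mathcal O(g)$ the almost complex structure with $(1,0)$-forms $dz$ and
$dw+a\bar w\,d\bar z$. The graphs of the solutions of $D$ form a complete
family, with normal operator $D$ on every curve. It has a dual structure,
although $A\not\equiv0$.
\end{proof}

\begin{corollary}\label{cor:high}
Let $M$ be a family of compact curves in an almost complex manifold of
dimension at least six. Suppose that, for each $C\in M$, the values of $T_CM$
span some fiber of $N$. If $M$ has a dual structure, then that structure is
almost complex, and $\Nij$ vanishes at every point where the tangent lines of
the curves of $M$ span the tangent space.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:ruled} with Lemma~\ref{lem:int}(1).
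\end{proof}

\begin{corollary}
Let $J$ be a tame almost complex structure on $\CP^2$, and let $M_\delta$ be
the moduli space of embedded $J$-curves of degree $\delta$. Suppose that $J$ is
not isomorphic to the standard complex structure. Then $M_2$ has a dual
structure whose H\"older exponent on the tangent spaces is exactly $1/2$, and
$M_\delta$ has no dual structure for any $\delta\ge3$.
\end{corollary}
\begin{proof}
Here $d=\delta^2$ and $2g=(\delta-1)(\delta-2)$, so $d\ge2g+1$. By
Theorem~\ref{thm:rational} and Corollary~\ref{cor:four}, it suffices to show
that $J$ is standard if it is integrable along $M_\delta$.

The $J$-lines form a projective plane \cite{Gromov}. So each point lies on a
union of $\delta$ lines with only nodes as singularities. A nodal $J$-curve
with $c_1>0$ on each component is a limit of embedded $J$-curves
\cite[Corollary~1]{SikGlue}. The curves of $M_\delta$ therefore sweep out a
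dense set, and $\Nij\equiv0$. A complex surface diffeomorphic to $\CP^2$ is
biholomorphic to it \cite{Yau}.
\end{proof}

\section{Proper dual pairs}

\begin{definition}
A \emph{dual pair of rank} $n$ is a connected $3n$-manifold $Z$ with surjective
submersions $\lambda:Z\to X$ and $\rho:Z\to Y$ onto $2n$-manifolds, subject to
two conditions on $V=\ker d\lambda$ and $W=\ker d\rho$. First, $V\cap W=0$.
Second, the Lie bracket $V\times W\to TZ/(V\oplus W)$ is nonzero on every pair
of nonzero vectors. The pair is \emph{proper} if both maps are proper.
\end{definition}

The derivative of $z\mapsto d\lambda(W_z)$ along $v\in V$ is
$w\mapsto\pm[v,w]$. So for $n=2$ the second condition is ellipticity, and these
are the dual pairs of \cite[\S6]{McKay}. As there, the two pseudocomplex
structures are allowed to be many valued.

A \emph{smooth projective plane} is a projective plane whose points and lines
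form closed manifolds, whose flags form a submanifold of the product, and in
which joining points and intersecting lines are smooth operations.

\begin{theorem}\label{thm:pairs}
A proper dual pair of rank $n\ge2$ is a smooth projective plane, with points
$X$, lines $Y$ and flags $Z$. So $n=2$, $4$ or $8$, and $X$ and $Y$ are both
diffeomorphic to $\CP^2$, $\mathbb{HP}^2$ or $\mathbb{OP}^2$ respectively. For
$n=2$ both pseudocomplex structures are single valued and tame, and each of $X$
and $Y$ is the space of all lines of the other.
\end{theorem}

Conversely, each tame proper pseudocomplex structure on $\CP^2$ gives such a
pair \cite{McKay,SikDual}. The theorem fails for $n=1$, as the oriented great
circles of $S^2$ show.

\begin{proof}
Both maps are fiber bundles. Assume for now that their fibers are connected.

Fix $x\in X$ and put $Z_x=\lambda^{-1}(x)$. By the bracket condition, the map
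$d\lambda:W|_{Z_x}\to T_xX$ is a local diffeomorphism off the zero section. It
induces a covering of $S^{2n-1}$ by the sphere bundle of $W|_{Z_x}$, which is
compact and connected. This covering is a diffeomorphism:
\begin{equation}\label{eq:hopf}
S(W|_{Z_x})\cong S(T_xX).
\end{equation}
The homotopy sequence shows that $Z_x$ is $(n-1)$-connected, so it is a
homotopy $n$-sphere. By symmetry, so are the fibers of $\rho$, and
\begin{equation}\label{eq:skew}
d\rho(V_z)\cap d\rho(V_{z'})=0
\qquad\text{whenever }z\ne z'\text{ and }\rho(z)=\rho(z').
\end{equation}

Consider the pointed lines through $x$:
\[
\Omega=\{(z,z')\in Z_x\times Z:\rho(z)=\rho(z')\},\qquad F(z,z')=\lambda(z').
\]
The compact $2n$-manifold $\Omega$ is a bundle of homotopy spheres over $Z_x$.
It has a section $\Sigma=\{z=z'\}$, which $F$ maps to $x$. A vector in the
kernel of $dF$ is a pair $(v,v')\in V_z\times V_{z'}$ with
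$d\rho(v)=d\rho(v')$. By \eqref{eq:skew}, $F$ is a local diffeomorphism off
$\Sigma$.

The normal bundle of $\Sigma$ is $W|_{Z_x}$. Take a tubular neighborhood of
$\Sigma$ and a chart centered at $x$. For unit vectors $w$ and small $r\ge0$,
we have $F(rw)=rG(w,r)$, with $G$ smooth and $G(w,0)=d\lambda(w)$. In polar
coordinates, $F$ is therefore $(w,r)\mapsto(G/|G|,\,r|G|)$. By \eqref{eq:hopf},
this is a diffeomorphism between neighborhoods of $\{r=0\}$. Hence $F$ induces
a local homeomorphism $\Omega/\Sigma\to X$. Its source is compact, so it is a
finite covering.

The space $\Omega/\Sigma$ is simply connected, so it is the universal cover of
$X$. By the Thom isomorphism, its cohomology is $\mathbb Z$ in degrees $0$, $n$
and $2n$, and zero otherwise. The Lefschetz number of any homeomorphism of it
is a sum of three terms $\pm1$, so is nonzero. Every deck transformation thus
has a fixed point, and $\Omega/\Sigma\to X$ is a homeomorphism.

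If the fibers of $\lambda$ or $\rho$ are not connected, replace $X$ and $Y$ by
the spaces of components of the fibers. These are connected finite covers of
$X$ and $Y$. We have just shown that they are simply connected, and that all of
their homeomorphisms have fixed points. So the covers are trivial, and the
fibers were connected after all.

We now know that $F:\Omega\setminus\Sigma\to X\setminus\{x\}$ is a
diffeomorphism for every $x$. It follows that $(\lambda,\rho)$ embeds $Z$ in
$X\times Y$, and that two distinct points lie on exactly one line. This line
depends smoothly on the points, because
\[
(\lambda,\lambda):\{(z,z'):\rho(z)=\rho(z'),\ z\ne z'\}\to
\{(x,x'):x\ne x'\}
\]
is a bijective local diffeomorphism. The dual statements hold by symmetry.
Lines are nowhere dense, so there are four points with no three on a line. We
have a smooth projective plane.

The point space of a smooth projective plane of positive dimension is
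diffeomorphic to the real, complex, quaternionic or octonionic projective
plane. This is proved in \cite{McKayPlanes} for dimension four, and in
\cite[Corollary~C]{KS} in general. The same applies to the space of lines.

Let $n=2$. The form $\lambda_*\rho^*\eta$, for a volume form $\eta$ on $Y$, is
symplectic and restricts to an area form on every line \cite{McKayPlanes}. It
orients $W$. By \eqref{eq:hopf}, $Z$ then embeds in the bundle of oriented
2-planes of $X$ as a proper pseudocomplex structure, which this form tames. The
curves of $Y$ have degree one, since two of them meet once, transversely. Any
curve of degree one meets some curve of $Y$ in two points. By positivity of
intersections \cite{SikDual}, it equals that curve. Exchanging $X$ and $Y$
completes the proof.
\end{proof}

\section{Directions for further investigations}

We have treated only immersed curves. It would be useful to know how the dual
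structure of Theorem~\ref{thm:rational} behaves at the nodal and cuspidal
curves in a compactification. The vectors with multiple zeros, where regularity
is lost, are the ones tangent to families of osculating curves. A theory of
osculating conics would therefore have to work at the H\"older exponent found
here.

McKay \cite{McKayPlanes} showed that every regular four-dimensional smooth
projective plane can be deformed to the classical one. We do not know the
deformation classes of proper dual pairs of rank four or eight.

\end{document}
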